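\documentclass[11pt]{llncs}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,mathrsfs,booktabs}
\usepackage[margin=1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\mterm}{\mathscr{M}_{\mathrm{term}}}
\newcommand{\madp}{\mathscr{M}_{\mathrm{adp}}}
\newcommand{\comm}{\mathsf{CC}}
\newcommand{\err}{\mathsf{NC}}
\newcommand{\erate}{\mathsf{NR}}
\newcommand{\ter}{\mathsf{TER}}
\newcommand{\lead}{\mathsf{lead}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}

\begin{document}
\title{Adaptive Protocols by Counting Votes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Why can adaptive protocols survive more noise than the fraction $1/4$ that
limits protocols with a fixed schedule? Agrawal, Gelles and Sahai showed that
every function can be computed under relative noise $1/3-\eps$ if the parties
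choose when to terminate, and under any relative noise below $2/3$ if they also
choose when to speak. They use two protocols, each with its own case analysis.

We derive both theorems, at full strength, from one protocol and one counting
inequality. The proof is self-contained. It also shows that resilience
$2/3-\eps$ needs only a linear number of rounds in the input length, whereas the
original protocol takes exponentially many.
\end{abstract}

\section{Introduction}

How should two parties talk when what they say may be tampered with? For a single
message the question goes back to Shannon~\cite{Sha48}, and for conversations to
Schulman~\cite{Sch96}. Braverman and Rao~\cite{BR14} settled the tolerable
fraction of adversarial noise for \emph{robust} protocols, whose length and order
of speaking are fixed ahead of time. Over large alphabets, the threshold is~$1/4$.

Agrawal, Gelles and Sahai~\cite{AGS16} showed that \emph{adaptive} protocols can
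pass this threshold. In their two models, noise is measured against the
communication of the actual execution, so a party who says less leaves the
adversary Eve a smaller budget. Their main results are protocols with resilience
$1/3$ in one model and $2/3$ in the other. We give one short proof of both.

The idea is to treat each transmitted symbol as a \emph{vote} for the sender's
input, and to charge Eve one \emph{edit} for each vote she adds or removes. Alice
casts $N$ votes for her input. Bob sees some input win by a lead of $m\le N$, and
casts $2m$ votes for his own. Ignore for now that a vote may support several
inputs. To fool Bob, Eve must drag the lead of Alice's input from $N$ down to
$-m$. To fool only Alice, she must drag it from $N$ to $m$, and then drag the lead
of Bob's input from $2m$ to~$0$. Either way she makes at least $N+m$ edits, which
is at least $2/3$ of the $N+2m$ votes cast. For this protocol, the two models
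differ only in how many edits one corruption buys.

\subsection{Our Results: Adaptive Length}

In the $\mterm$ model the schedule is fixed, but each party decides when to
terminate. A corruption may replace one vote by another, which is two edits. This
gives resilience $1/3-\eps$ with a constant alphabet and linear communication
(Theorem~\ref{thm:third}), which is Theorem~1 of~\cite{AGS16}.

In the original proof, Bob measures his distance $t$ from the nearest codeword. He
aborts if $t$ is large, and otherwise picks a member of a nested family of codes,
each with its own distance guarantee. The analysis minimizes two ratios over $t$,
and then argues that Eve gains nothing by making Bob's message look shorter or
longer. Here a single code with a single distance bound suffices, nobody aborts,
and the minimizations are replaced by the inequality $m\le N$. Alice never has to
find the end of Bob's message, since silence is not a vote.

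\subsection{Our Results: Adaptive Order of Speaking}

In the $\madp$ model a party may stay silent at no cost. Each possible vote can
then have a round of its own, so a corruption makes at most one edit. This gives
a protocol that resists every noise rate below $2/3$
(Theorem~\ref{thm:twothirds}(i)), which is Theorem~4 of~\cite{AGS16}. No second
case analysis is needed. With a different code, the same proof gives resilience
$2/3-\eps$ in linearly many rounds (Theorem~\ref{thm:twothirds}(ii)), a statement
that does not appear in~\cite{AGS16}. Table~\ref{tab:results} lists the bounds.

\begin{table}[htb]
\centering
\setlength{\tabcolsep}{7pt}
\begin{tabular}{lcccl}
\toprule
\textbf{Model} & \textbf{Edits per corruption} & \textbf{Resilience}
 & \textbf{Rounds} & \textbf{Ref.}\\
\midrule
$\mterm$ & $\le 2$ & $1/3-\eps$       & $O_\eps(n)$ & \S\ref{sec:term}\\
$\madp$  & $\le 1$ & all rates $<2/3$ & $O(2^n)$    & \S\ref{sec:adp}\\
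$\madp$  & $\le 1$ & $2/3-\eps$       & $O_\eps(n)$ & \S\ref{sec:adp}\\
\bottomrule
\end{tabular}
\medskip
\caption{Three instances of the voting protocol, for $n$-bit inputs.}
\label{tab:results}
\end{table}

\subsection{Related Work}

The closest work is~\cite{AGS16}, and we take several ideas from it. Their $2/3$
protocol (Appendix~B there) already has Bob reply with twice the gap between his
two best decodings. Their $1/3$ protocol already sends a prefix of one long
codeword. Signalling a value by the round in which one speaks is their
\emph{silence encoding}, and they point out that it doubles the price of an
error. Our contribution is to apply the gap rule to agreement counts in an
arbitrary code, and to observe that both ways of failing then have the same
price. We do not revisit their impossibility bounds or their schemes of
non-vanishing rate.

Silence was used earlier over noiseless channels in~\cite{DFO10,IW10}. Viewing a
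codeword as a set of position--symbol pairs is classical~\cite{KS64}, and the code
of Lemma~\ref{lem:code} is a standard one of Gilbert--Varshamov type~\cite{Gil52}.

The constant $1/3$ is not optimal. Gupta and Zhang~\cite{GZ23} reach
$(9-\sqrt{57})/4\approx0.3625$ in $\mterm$ by more elaborate means; already their
simpler protocol, with resilience $7/20$, uses a third message. Ghaffari, Haeupler
and Sudan~\cite{GHS14} obtain resilience $2/7$ in a different adaptive model, where
in each round a party either speaks or listens. For exchanging inputs in that
model, Efremenko, Kol and Saxena~\cite{EKS21} show that the threshold is $5/16$.
See~\cite{Gel17} for a survey of the area.

\section{Exchanging Inputs by Voting}
\label{sec:vote}

Alice holds $x\in\X$, Bob holds $y\in\Y$, and both want $f(x,y)$, where
$f:\X\times\Y\to\Z$ and all three sets are finite. By numbering the inputs and
extending $f$ arbitrarily, we may assume that $\X=\Y=\{0,1\}^n$ with $n\ge1$. We
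write $[\ell]=\{1,\dots,\ell\}$.

\subsection{Codes and votes}

An \emph{$(N,d)$-code} is a map $C:\{0,1\}^n\to\Gamma^{2N}$ such that the codewords
of any two distinct inputs agree in at most $d$ positions. For example,
$C(u)=(u,u)$ is a $(1,0)$-code over $\Gamma=\{0,1\}^n$. For a constant alphabet we
use a random code.

\begin{lemma}\label{lem:code}
For every integer $k\ge1$ there is a $(kn,n)$-code with $|\Gamma|=4^{k+1}$.
\end{lemma}
\begin{proof}
Pick the codewords uniformly and independently. The probability that some two of
them agree on some $n$ positions is at most
$\binom{2^n}{2}\binom{2kn}{n}|\Gamma|^{-n}<4^n\,4^{kn}\,|\Gamma|^{-n}=1$.
\qed
\end{proof}

Fix an $(N,d)$-code $C$. A \emph{vote} is a pair $(i,\gamma)\in[2N]\times\Gamma$,
and it \emph{supports} every input $u$ with $C(u)_i=\gamma$. To \emph{cast $\ell$
votes for $u$}, where $0\le\ell\le2N$, is to send the set
$\{(i,C(u)_i):i\in[\ell]\}$. The other party receives a possibly different set of
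votes. Each vote that lies in exactly one of the two sets is an \emph{edit}.

The receiver lets $s(u)$ be the number of received votes that support $u$, and sets
\[
\lead(u)=\min_{v\ne u}\,\bigl(s(u)-s(v)\bigr).
\]
The \emph{winner} is the input that maximizes $s$, with ties broken
lexicographically.

\subsection{The voting protocol}

\begin{enumerate}
\item Alice casts $N$ votes for $x$. Bob receives a subset of $[N]\times\Gamma$,
and computes its winner $\tilde x$ and the number $m=\lead(\tilde x)$.
\item Bob casts $2m$ votes for $y$. Alice receives a subset of $[2N]\times\Gamma$,
and computes its winner $\tilde y$.
\end{enumerate}
Bob's output is $f(\tilde x,y)$ and Alice's is $f(x,\tilde y)$. Each input is
supported by exactly $N$ votes of $[N]\times\Gamma$, so $0\le m\le N$ and Step~2 is
well defined. The total number of votes cast is $V=N+2m$.

\begin{lemma}\label{lem:vote}
If $(\tilde x,\tilde y)\ne(x,y)$, then the total number of edits is at least
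$\frac23V-2d$.
\end{lemma}
\begin{proof}
Suppose that $\ell$ votes are cast for $u$ and suffer $e$ edits. Without the edits
we would have $s(u)=\ell$ and $s(v)\le d$ for all $v\ne u$. Adding or removing one
vote changes each difference $s(u)-s(v)$ by at most~$1$. Hence
\begin{equation}\label{eq:lead}
e\ \ge\ \ell-d-\lead(u).
\end{equation}
Let $e_1$ and $e_2$ be the numbers of edits in the two steps.

If $\tilde x\ne x$, then in Bob's count $x$ trails $\tilde x$ by at least $m$, so
$\lead(x)\le-m$. By~\eqref{eq:lead},
\[
e_1\ge N-d+m.
\]
If $\tilde x=x$ and $\tilde y\ne y$, then $\lead(x)=m$ in Bob's count and
$\lead(y)\le0$ in Alice's. By~\eqref{eq:lead},
\[
e_1+e_2\ge(N-d-m)+(2m-d).
\]
In both cases $e_1+e_2\ge N+m-2d$, and $N+m\ge\frac23(N+2m)$ because $m\le N$.
\qed
\end{proof}

\section{Protocols with an Adaptive Length}
\label{sec:term}

It remains to carry the votes over the two channels of~\cite{AGS16}. In both, a
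transmission is a symbol of a finite alphabet $\Sigma$ or the silence
$\emptyset$. Eve knows the inputs, and may \emph{corrupt} any transmission into any
other element of $\Sigma\cup\{\emptyset\}$. Each model assigns to an execution a
communication $\comm$ and a number of corruptions $\err$, and the \emph{relative
noise rate} is $\erate=\err/\comm$. A protocol \emph{resists} noise rate $\rho$ if
both parties output $f(x,y)$ in every execution with $\erate\le\rho$.

\subsection{The $\mterm$ model}

Alice transmits in the rounds of a fixed set $I_A$ and Bob in those of a fixed set
$I_B$, where $I_A\cup I_B=\mathbb{N}$. Each party $P$ adaptively chooses a round
$\ter_P$, no later than some fixed bound, at the start of which it gives its
output and terminates. From then on its rounds carry $\emptyset$, which Eve may
still corrupt. The communication is
\[
\comm=\bigl|I_A\cap[\ter_A-1]\bigr|+\bigl|I_B\cap[\ter_B-1]\bigr|,
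\]
and $\err$ counts all corruptions before round $\max(\ter_A,\ter_B)$. The size of
$\Sigma$ may depend only on the desired resilience.

\subsection{Tolerating noise rates up to $1/3$}

\begin{theorem}\label{thm:third}
Let $\eps>0$. Every function $f$ has a protocol in the $\mterm$ model that resists
noise rate $1/3-\eps$. It takes $O_\eps(n)$ rounds over an alphabet of size
$O_\eps(1)$.
\end{theorem}
\begin{proof}
Run the voting protocol with the code of Lemma~\ref{lem:code} for
$k=\lfloor1/\eps\rfloor+1$, so that $d/N<\eps$. Set $\Sigma=\Gamma$, $I_A=[N]$ and
$I_B=\{N+1,N+2,\dots\}$. A party casts the vote $(i,\gamma)$ by sending $\gamma$ in
its $i$-th round. The listener records a symbol $\gamma'$ heard in that round as
the vote $(i,\gamma')$, and records nothing for silence. Bob terminates right after
his $2m$ votes, so $\ter_B=N+2m+1$. Alice listens through round $3N$, so
$\ter_A=3N+1$.

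Then $\comm=V\ge N$, and $\err$ counts all corruptions in rounds $1,\dots,3N$. An
uncorrupted round makes no edit. A corrupted round removes at most one vote and
adds at most one. So there are at most $2\,\err$ edits. If either output is wrong,
Lemma~\ref{lem:vote} gives $2\,\err\ge\frac23V-2d$, and therefore
$\erate\ge\frac13-\frac dN>\frac13-\eps$.
\qed
\end{proof}

\section{Protocols with an Adaptive Order of Communication}
\label{sec:adp}

\subsection{The $\madp$ model}

The protocol runs for a fixed number of rounds, after which both parties give
their outputs. In every round, each party chooses whether to send a symbol of
$\Sigma$ or to stay silent. Here $\comm$ is the number of non-silent symbols the
parties send, and $\err$ counts all corruptions, including those of silence.

\subsection{Tolerating noise rates up to $2/3$}

\begin{theorem}\label{thm:twothirds}
In the $\madp$ model, over any nonempty alphabet $\Sigma$, every function $f$ has
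\begin{enumerate}
\item[\textup{(i)}] a protocol that resists all noise rates below $2/3$ and sends
at most three symbols;
\item[\textup{(ii)}] for each $\eps>0$, a protocol that resists noise rate
$2/3-\eps$ and takes $O_\eps(n)$ rounds.
\end{enumerate}
\end{theorem}
\begin{proof}
Given an $(N,d)$-code, run the voting protocol with one round for each possible
vote: $N|\Gamma|$ rounds for Step~1, followed by $2N|\Gamma|$ rounds for Step~2. A
party casts a vote by sending a fixed symbol in that vote's round, and is otherwise
silent. The listener records the votes in whose rounds it hears anything but
silence.

Then $\comm=V$, where $N\le V\le3N$, and each edit requires a corruption in its own
round. If either output is wrong, Lemma~\ref{lem:vote} gives $\err\ge\frac23V-2d$,
and therefore $\erate\ge\frac23-\frac{2d}N$. For~(i), take the $(1,0)$-code
$C(u)=(u,u)$. For~(ii), take the code of Lemma~\ref{lem:code} with
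$k=\lfloor2/\eps\rfloor+1$, so that $2d/N<\eps$ and $3N|\Gamma|=O_\eps(n)$.
\qed
\end{proof}

\end{document}
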